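\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}

\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\SV}{\mathscr V}
\newcommand{\M}{\mathbb M}
\newcommand{\CM}{C\mathbb M}
\newcommand{\K}{\mathbb K}
\newcommand{\GW}{\mathbb GW}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cl}[1]{\overline{\{#1\}}}
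\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}

\title{Witt, $GW$, $K$-theory of perfect modules\\ without quasi-projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: For a noetherian scheme $X$, let $\CM^k(X)$ be the exact category of coherent sheaves whose grade and projective dimension are both $k$. Mandal proved that, when $X$ is quasi-projective over an affine scheme, $\CD^b(\CM^k(X))$ is the category of perfect complexes with support of grade at least $k$. We prove this for schemes with an ample family of line bundles, under a condition on the singular points alone. For regular $X$, the equivalence holds for all $k$ if and only if the diagonal of $X$ is affine. In particular, it holds on every smooth variety. The associated homotopy fibrations in $K$-theory and Grothendieck--Witt theory follow. An ample family alone does not suffice: the equivalence fails on a scheme with two singular points, on a proper local complete intersection threefold and, for each $k\geq3$, on a normal variety.

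\section{Introduction}

Quillen \cite[\S5]{Q} studied the $K$-theory of a regular scheme through the categories of coherent sheaves supported in codimension at least $k$. These categories carry no duality, and on a singular scheme they compute $G$-theory. Both difficulties disappear if one uses perfect complexes with supports \cite{TT,BW,B3}, at the price of leaving the category of sheaves. Perfect modules offer a way to avoid that price.

Let $\M^k(X)$ be the category of coherent sheaves of finite projective dimension and grade at least $k$. Let $\CM^k(X)\subseteq\M^k(X)$ consist of those of projective dimension at most $k$. This is an exact category with the duality ${\mathcal E}xt^k(-,\CO_X)$. If $X$ is regular, its objects are the Cohen--Macaulay sheaves of pure codimension $k$. Let $\Perf^k(X)$ be the derived category of perfect complexes whose homology has grade at least $k$. The question is whether the functors
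\begin{equation}\label{functors}
\CD^b(\CM^k(X))\xrightarrow{\ \zeta\ }\CD^b(\M^k(X))\xrightarrow{\ \iota\ }\Perf^k(X)
\end{equation}
are equivalences.

For $X$ quasi-projective over a noetherian affine scheme, Mandal proved this for $\iota$ in \cite{M1} and for $\zeta$ in \cite{M2}. Sanders and Sane \cite{SS} obtained related results for affine schemes. There are also versions with a fixed support $Y$. Hiranouchi and Mochizuki \cite{HM}, following \cite[Exercise 5.7]{TT}, treat a regular immersion into a scheme with an ample family of line bundles. On quasi-projective schemes, Mandal \cite{M3} treats complete intersections, and Krishnamoorthy and Sane \cite{KS} treat, among other cases, perfect ideals in prime characteristic.

These results use perfect modules that come from given equations or a given ideal. In \cite{M1,M2} the equations are found by prime avoidance in a homogeneous coordinate ring. On a smooth variety that is not quasi-projective they need not exist: a point may lie on no complete intersection of three divisors (Example \ref{exCI}). To our knowledge, \eqref{functors} has not been settled even for smooth varieties.

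Call $X$ \emph{divisorial} if it has an ample family of line bundles. For a section $s$ of a line bundle, write $X_s$ for its nonvanishing locus. Our results are the following.

\begin{introthm}\label{thmA}
Let $X$ be a noetherian divisorial scheme in which every finite set of singular points lies in an affine open set of the form $X_s$. Then $\zeta$ and $\iota$ are equivalences for all $k\geq0$.
\end{introthm}

This contains the quasi-projective case. Theorem \ref{main} has a still weaker hypothesis, which also allows, for example, any simplicial toric variety with isolated singularities. For regular schemes the answer is complete.

\begin{introthm}\label{thmB}
For a regular noetherian scheme $X$, the following are equivalent.
\begin{enumerate}
\item The diagonal of $X$ is affine (for example, $X$ is separated).
\item For all $k\geq0$, every coherent sheaf supported in codimension at least $k$ is a quotient of a Cohen--Macaulay sheaf of pure codimension $k$.
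\item For all $k\geq 0$, the functors $\zeta$ and $\iota$ are equivalences.
\end{enumerate}
\end{introthm}

In (2) the support is allowed to grow. According to the counterexample to the small Cohen--Macaulay conjecture in the preprint \cite{O}, this is unavoidable even over a regular local ring. We make no use of that result.

One would like the equivalence for all divisorial schemes. It is false in that generality.

\begin{introthm}\label{thmC}
The functor $\iota\zeta$ is not essentially surjective for each of the following divisorial schemes over $\C$:
\begin{enumerate}
\item a proper scheme with exactly two singular points, with $k=1$;
\item a proper local complete intersection of dimension three, with $k=1$;
\item for any given $k\geq3$, a normal variety.
\end{enumerate}
\end{introthm}

By Theorem \ref{thmA}, a single singular point never causes a failure. We do not characterize the singular schemes for which the equivalence holds. In particular, we leave open the case of divisorial varieties that are both normal and Cohen--Macaulay.

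The applications in \cite{M2} extend with the equivalence. If $X$ is as in Theorem \ref{thmA} and is Cohen--Macaulay, there is a homotopy fibration
$$
\K(\CM^{k+1}(X))\longrightarrow\K(\CM^k(X))\longrightarrow\coprod_{x\in X^{(k)}}\K(\CM^k(X_x)).
$$
When $2$ is invertible, there is a similar fibration of $\GW$-bispectra. In example (2) of Theorem \ref{thmC}, the corresponding sequence of $K_0$-groups is not exact.

The proof constructs supports by induction on the grade. To pass from a support $Y$ of grade $c$ to one of grade $c+1$, we must remove finitely many points $\eta$, and these may have no common affine neighbourhood. We remove them one at a time. A complex supported on $\cl\eta$ has the stalks we need, but it is too long. Shortening it adds unwanted summands $Q\oplus Q[1]$ at $\eta$. The key step, Proposition \ref{key}, shortens it with a fixed number of cells of arbitrarily negative twist. This allows the unwanted summands to be cancelled against one another. We use two known devices: clearing denominators, as in \cite[\S5]{TT}, and factoring maps through Koszul complexes, which goes back to Foxby \cite{FH} and underlies \cite{SS,M1}.

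Section \ref{secPrelim} contains the preliminaries, and Section \ref{secMain} proves Theorems \ref{thmA} and \ref{thmB}. Section \ref{secApp} gives the applications. The examples, including those of Theorem \ref{thmC}, are in Appendix \ref{secEx}.

\section{Preliminaries}\label{secPrelim}

\begin{notations}
All schemes are noetherian. Varieties are integral and separated. Complexes are indexed homologically, and tensor products of complexes are derived.
\begin{enumerate}
\item We write $X_x=\Spec\CO_{X,x}$ and $X^{(k)}=\{x:\dim\CO_{X,x}=k\}$. The category of vector bundles is $\SV(X)$, and $\CD(X)=\CD^b(\Coh(X))$. A subscript $Y$ on a category of sheaves or complexes means support in $Y$.
\item A \emph{section} is a global section $s$ of a line bundle $L$. Its Koszul complex, in degrees $1$ and $0$, is $\Kos(s)=[L^{-1}\to\CO_X]$. The scheme $X$ is divisorial if the sets $X_s$ form a basis of its topology. Then the affine sets $X_s$ form a basis, every coherent sheaf is a quotient of a vector bundle, and $\CD^b(\SV(X))$ is the full subcategory $\Perf(X)\subseteq\CD(X)$ of perfect complexes \cite[\S2]{TT}. \emph{We assume that $X$ is divisorial, except in Theorem \ref{thmB}.}
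\item The grade of a closed set $W$ is $\inf_{x\in W}\depth\CO_{X,x}$. The grade of a coherent sheaf $F$ is that of its support. It equals $\inf\{i:{\mathcal E}xt^i(F,\CO_X)\neq0\}$.
\item A complex $G$ is \emph{connective} if $\CH_i(G)=0$ for $i<0$. A morphism is a \emph{correction} if its cone is connective. Equivalently, it is bijective on $\CH_i$ for $i\leq-2$ and surjective on $\CH_{-1}$. Composites of corrections are corrections.
\item A complex $P$ has \emph{amplitude} $[a,b]$ if it is perfect and each $P\otimes\kappa(x)$ has homology only in degrees $a,\ldots,b$. It has \emph{amplitude $\leq b$} if this holds for some $a$. These conditions are stable under extensions. A connective complex of amplitude $\leq b$ has amplitude $[0,b]$. If $P$ has amplitude $[a,b]$, its dual $P^*$ has amplitude $[-b,-a]$.
\item A \emph{twist} of $P$ is its tensor product with a line bundle. We write $\langle P\rangle$ for the class of finite iterated extensions of twists of $P$.
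\end{enumerate}
\end{notations}

The next three lemmas are standard.

\begin{lemma}\label{acyclic}
The objects of $\Perf^k(X)$ of amplitude $[0,k]$ are those isomorphic to sheaves in $\CM^k(X)$. In particular, $E\mapsto E^*[k]$ is a duality on $\CM^k(X)$.
\end{lemma}
\begin{proof}
Let $P$ be such an object. Then $\CH_j(P^*)=0$ for $j<-k$, and ${\mathcal E}xt^p(\CH_j(P^*),\CO_X)=0$ for $p<k$. These Ext sheaves contribute to $\CH_{-j-p}(P^{**})$. Hence $P\cong P^{**}$ has no homology in positive degrees. The rest is immediate.
\end{proof}

\begin{lemma}\label{extend}
Let $P\in\Perf(X)$ and $G\in\CD(X)$, and let $s$ be a section of $L$.
\begin{enumerate}
\item We have $\varinjlim_N\Hom(P\otimes L^{-N},G)=\Hom(P|_{X_s},G|_{X_s})$. In particular, a morphism $P\to G$ that vanishes on $X_s$ factors through $P\otimes\Kos(s^N)$ for all large $N$.
\item Any iterated extension, formed on $X_s$, of restrictions of twists of $P$ is the restriction of an object of $\langle P\rangle$.
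\item Suppose that $X_s$ is an affine neighbourhood of $\eta$, and let $\phi:P_\eta\to G_\eta$ be a morphism. For all large $N$ there is $f:P\otimes L^{-N}\to G$ whose stalk at $\eta$ is a unit multiple of $\phi$. We may impose finitely many conditions of the following kinds:
\begin{enumerate}
\item $f_\xi=0$, where $\eta\notin\cl\xi$ and $P_\xi$ has homology of finite length;
\item $\CH_i(f)=0$, where $\CH_i(G)_\eta=0$;
\item $f\circ(e\otimes L^{-N})=0$, where $e:P'\to P$, with $P'$ perfect and $P'_\eta=0$;
\item $g\circ f=0$, where $g:G\to G'$, with $G'_\eta=0$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $X_s\to X$ is affine and that cohomology commutes with filtered colimits. Apply this to the system $P^*\otimes G\otimes L^N$. For (2), extend the successive extension classes by (1), using that $L$ is trivial on $X_s$.

For (3), morphisms out of $P|_{X_s}$ commute with localization, so a unit multiple of $\phi$ is defined on $X_s$. After multiplication by a function on $X_s$ not vanishing at $\eta$, the required vanishings hold on $X_s$. Extend the morphism by (1). After multiplication by any sufficiently high power of $s$, the vanishings hold on $X$.
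\end{proof}

Let $\Phi$ be a union of closed subsets of $X$. By the Artin--Rees lemma and \cite[1.15]{K2},
\begin{equation}\label{AR}
\CD^b(\Coh_\Phi(X))\longrightarrow\CD_\Phi(X)\quad\text{is an equivalence.}
\end{equation}
Versions of the following criterion appear in \cite{M2,KS}.

\begin{lemma}\label{criterion}
Let $\Phi$ be a union of closed sets of grade at least $k$. Suppose that every coherent sheaf supported in $\Phi$ is a quotient of an object of $\CM^k_\Phi(X)$. Then the functors
$$\CD^b(\CM^k_\Phi(X))\to\CD^b(\M^k_\Phi(X))\to\Perf_\Phi(X)$$
are equivalences.
\end{lemma}
\begin{proof}
Both exact categories are closed in $\Coh_\Phi(X)$ under summands, extensions and kernels of epimorphisms. Every object of $\Coh_\Phi(X)$ is a quotient of an object of either. By the dual of \cite[Theorem 12.1]{K1} and \eqref{AR}, both derived categories embed fully in $\Perf_\Phi(X)$.

Let $G\in\Perf_\Phi(X)$ have amplitude $\leq b$. By \eqref{AR} it has a resolution $E_\bullet$ by objects of $\CM^k_\Phi(X)$, with $E_i=0$ for $i\ll0$. For $N>b+1$, put $Z=\ker(E_{N-1}\to E_{N-2})$. The triangle $E_{<N}\to G\to Z[N]$ shows that $Z$ is perfect of amplitude $\leq k$. So the resolution can be truncated.
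\end{proof}

\begin{definition}
A closed set $Y\subseteq X$ is \emph{$c$-admissible} if it has grade at least $c$, it is locally the zero set of $c$ functions, and every coherent sheaf supported in $Y$ is a quotient of an object of $\CM^c_Y(X)$.
\end{definition}

For instance, $X$ is $0$-admissible.

\subsection{Covers and corrections}

Let $\mathcal T$ be a triangulated subcategory of $\CD(X)$. A class $\mathcal B$ of connective perfect objects of $\mathcal T$ \emph{covers} $\mathcal T$ if every connective $G\in\mathcal T$ receives a morphism from an object of $\mathcal B$ that is surjective on $\CH_0$.

Two examples will be used. If $Y$ is $c$-admissible, then $\CM^c_Y(X)$ covers $\CD_Y(X)$, by \eqref{AR}. For any closed $W$, the connective objects of $\Perf_W(X)$ cover $\CD_W(X)$. To see this, cover $G$ by a vector bundle, and apply Lemma \ref{extend}(1) successively to sections whose common zero set is $W$.

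\begin{lemma}\label{tower}
Suppose that $\mathcal B$ covers $\mathcal T$, and let $G\in\mathcal T$. There are morphisms
$$\cdots\to R_{-3}\to R_{-2}\to R_{-1}\to G,\qquad R_j=0\ \text{ for }j\ll0,$$
such that the cone of $R_{j-1}\to R_j$ is $C_j[j]$ with $C_j\in\mathcal B\cup\{0\}$, and the cone of $R_j\to G$ has homology only in degrees greater than $j$. In particular, $R_{-1}\to G$ is a correction.
\end{lemma}
\begin{proof}
Given $R_{j-1}$, let $G_{j-1}$ be the cone of $R_{j-1}\to G$. Choose $C_j[j]\to G_{j-1}$ surjective on $\CH_j$, and let $G_j$ be its cone. Take for $R_j$ the fibre of $G\to G_j$, and apply the octahedral axiom.
\end{proof}

\begin{lemma}\label{trim}
Let $F$ be a perfect complex supported in $Z=\cl\eta$, with $F_\eta$ connective.
\begin{enumerate}
\item There is a correction $G\to F$ with $\Supp G\subseteq Z\setminus\{\eta\}$.
\item There is a connective perfect complex supported in $Z$ with stalk $F_\eta$ at $\eta$.
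\end{enumerate}
\end{lemma}
\begin{proof}
Choose a section $s$ of a line bundle $L$ such that $\eta\in X_s$ and $F|_{X_s}$ is connective. A power of $s$ kills $F\to\tau_{<0}F$. Hence $s^N$ factors through a morphism $F\to(\tau_{\geq0}F)\otimes L^N$, which is invertible at $\eta$. Its fibre $G$ proves (1). By Lemma \ref{tower} there is a correction $R\to G$ with $R$ perfect and supported in $\Supp G$. The cone of $R\to F$ proves (2).
\end{proof}

\begin{lemma}\label{generator}
Let $Y$ be $c$-admissible. There is $E\in\CM^c_Y(X)$ with $E\cong E^*[c]$ such that $\langle E^{\oplus m}\rangle$ covers $\CD_Y(X)$ for every $m\geq1$.
\end{lemma}
\begin{proof}
Let $U=X_s$ be an affine open set on which $Y$ is the zero set of $f_1,\ldots,f_c$. These functions form a regular sequence along $Y\cap U$. Put $A=\CO_U/(f_1,\ldots,f_c)$. We first show that $A$ is a summand of the restriction of an object of $\CM^c_Y(X)$.

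Clear denominators to extend the $f_i$ to sections $\tilde f_i$. Choose sections $h_j$ with common zero set $Y$, and replace them by powers that annihilate $A$. Then
$$G_0=\bigotimes_i\Kos(\tilde f_i)\otimes\bigotimes_j\Kos(h_j)$$
lies in $\Perf_Y(X)$, and $A$ is a summand of $G_0|_U$.

Suppose that $G\in\Perf_Y(X)$ has amplitude $\leq b$, with $b\geq c$, and that a sheaf $A'$ is a summand of $G|_U$. We claim that there is a connective $G'$ with the same properties. Extend $A'$ to a coherent sheaf $\tilde A$ supported in $Y$. After twisting $G$, the retraction onto $A'$ extends to $r:G\to\tilde A$. Let $H$ be the fibre of $r$. Lemma \ref{tower}, with $\mathcal B=\CM^c_Y(X)$, gives a correction $R\to H$ with $R$ of amplitude $\leq c-1$. Let $G'$ be the cone of $R\to G$. It is an extension of $\tilde A$ by the cone of $R\to H$, and $r$ factors through it. This proves the claim.

Apply the claim to $G_0^*[c]$ and $A^*[c]$, and then apply $(-)^*[c]$. We obtain a complex of amplitude $\leq c$ having $A$ as a summand over $U$. Apply the claim again, with $b=c$. By Lemma \ref{acyclic}, the result lies in $\CM^c_Y(X)$.

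Let $E$ be the direct sum of these sheaves and their duals, over a finite cover of $X$ by such sets $U$. Let $F$ be a coherent sheaf supported in $Y$. Then $F|_U$ is a quotient of a sum of copies of $\CO_U/(f_1^e,\ldots,f_c^e)$ for some $e$, and this sum is an iterated extension of copies of $A$. Adding complementary summands, we see that $F|_U$ is a quotient of an iterated extension of copies of $E^{\oplus m}|_U$. By Lemma \ref{extend}, the quotient map extends to a morphism from an object of $\langle E^{\oplus m}\rangle$. The sum over all $U$ is a surjection onto $F$. Now use \eqref{AR}.
\end{proof}

\section{The Equivalence Theorems}\label{secMain}

\begin{definition}
A point $x\in X$ is \emph{unobstructed} if $\CO_{X,x}$ is Cohen--Macaulay and the following holds. For every $\CO_{X,x}$-module $M$ of finite length and finite projective dimension, some $M^{\oplus m}$ with $m\geq1$ is the stalk of a perfect complex supported in $\cl x$. Otherwise $x$ is \emph{obstructed}.

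The scheme $X$ satisfies $(\ast)$ if it is divisorial and, for every finite set $\Sigma$ of obstructed points and every open $U\supseteq\Sigma$, there is a section $s$ with $\Sigma\subseteq X_s\subseteq U$.
\end{definition}

If $\cl x$ contains no singular point of $X$, then $x$ is unobstructed. Indeed, $M$ extends to a coherent sheaf supported in $\cl x$, and every such sheaf is perfect.

\begin{theorem}\label{main}
Suppose that $X$ satisfies $(\ast)$, and let $k\geq0$. Then every closed set of grade at least $k$ is contained in a $k$-admissible closed set. Consequently, the functors $\zeta$ and $\iota$ of \eqref{functors} are equivalences.
\end{theorem}

The proof is divided into four propositions, which share the following notation.

\begin{notations}\label{setup}
Suppose that $X$ satisfies $(\ast)$, and let $Y$ be $c$-admissible.
\begin{enumerate}
\item Put $S=\{y\in Y:\depth\CO_{X,y}=c\}$. Locally, $S$ is the set of associated points of $\CO_X/(f_1,\ldots,f_c)$, so it is finite. Let $S_0$ be the set of obstructed points of $S$. Let $S_1$ be the set of points of $S$ whose closure misses $S_0$. Any open set containing $S_0$ contains $S\setminus S_1$.
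\item Let $\eta\in S_1$. Its local ring is Cohen--Macaulay of dimension $c$, so $\eta$ is a generic point of $Y$. Moreover $\cl\eta\cap S=\{\eta\}$. Any other point of this intersection would have depth $c$ and a local ring of larger dimension, and so would lie in $S_0$.
\item Choose $E$ as in Lemma \ref{generator}. After replacing it by some $E^{\oplus m}$, each $E_\eta$ with $\eta\in S_1$ is the stalk of a perfect complex supported in $\cl\eta$. Apply Lemma \ref{trim}(2) and then $(-)^*[c]$. We obtain a complex $F(\eta)$ of amplitude $\leq c$, supported in $\cl\eta$, with $F(\eta)_\eta\cong E_\eta$.
\item For $S\setminus S_1\subseteq I\subseteq S$, let $\mathcal T_I\subseteq\CD_Y(X)$ consist of the complexes that are acyclic at all points of $I$.
\item Fix $n\geq c+1$. For $\xi\in S_1$, let $\CC_\xi$ be the class of finite iterated extensions of the complexes $E_\xi[i]$, with $0\leq i\leq n-1-c$. It contains $0$ and is stable under $Q\mapsto Q^\vee:=Q^*[n-1]$. A complex $P$ is \emph{paired at $\xi$} if $P_\xi\cong Q\oplus Q[1]$ for some $Q\in\CC_\xi$.
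\item An \emph{$I$-block} is an object of $\mathcal T_I$ of amplitude $[0,n]$ that is paired at every point of $S\setminus I$. The $I$-blocks are stable under finite sums, twists and $P\mapsto P^*[n]$.
\end{enumerate}
\end{notations}

In the next two propositions we fix $\eta\in S\setminus I$ and assume:
\begin{itemize}
\item[(H1)] the objects of $\mathcal T_S$ of amplitude $[0,n+1]$ cover $\mathcal T_S$;
\item[(H2)] the $I$-blocks cover $\mathcal T_I$.
\end{itemize}
Put $S'=S\setminus(I\cup\{\eta\})$. Its points are generic points of $Y$ other than $\eta$. Lemma \ref{extend}(3a) therefore applies at these points to any perfect complex supported in $Y$.

\begin{proposition}\label{key}
Assume {\rm(H1)} and {\rm(H2)}. There is an $I$-block $P_0$, with $(P_0)_\eta\cong Q_0\oplus Q_0[1]$ and $Q_0\in\CC_\eta$, having the following property. For every $T'\in\CC_\eta$, there is $B\in\mathcal T_I$ of amplitude $[0,n]$, paired at all points of $S'$, with $B_\eta\cong Q_0\oplus T'$.
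\end{proposition}
\begin{proof}
Put $Z=\cl\eta$. Choose sections $s_1,\ldots,s_m$ of line bundles $L_1,\ldots,L_m$ such that the $X_{s_\nu}$ are affine, contain $\eta$ and cover $Z$. For nonempty $J\subseteq\{1,\ldots,m\}$, put $L_J=\bigotimes_{\nu\in J}L_\nu$ and $s_J=\prod_{\nu\in J}s_\nu$. Each $X_{s_J}$ is an affine neighbourhood of $\eta$. For $N\geq1$ put
$$V_N=\bigoplus_{J\neq\emptyset}L_J^{-N}.$$
Its rank $a=2^m-1$ is independent of $N$.

For $0\leq i\leq n-1-c$, the complex $F^i=F(\eta)[i]$ has amplitude $\leq n-1$. By Lemmas \ref{trim}(1) and \ref{tower} and (H1), there is a correction $R^i\to F^i$, where $R^i\in\mathcal T_S$ has a finite tower with layers $C^i_j[j]$, $j\leq-1$. Each $C^i_j\in\mathcal T_S$ has amplitude $[0,n+1]$. By (H2), there is a single $I$-block $P$ with morphisms $P\to C^i_j$ that are surjective on $\CH_0$, for all $i$ and $j$. Write $P_\eta\cong Q\oplus Q[1]$ with $Q\in\CC_\eta$, and put
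$$P_0=P^{\oplus a},\qquad Q_0=Q^{\oplus a}.$$

\emph{Step 1: corrections with arbitrarily negative twists.} For every $i$ and every $N\geq1$, we construct $K^i_N\in\mathcal T_I$ of amplitude $\leq n-1$ and morphisms
$$P\otimes V_N[-1]\xleftarrow{\ \pi\ }K^i_N\longrightarrow R^i,$$
such that $\pi$ is invertible at all points of $S$, and the composite $K^i_N\to R^i\to F^i$ is a correction.

Drop the index $i$. Let $\Lambda$ be the complex with $\Lambda_p=\bigwedge^{p+1}\bigl(\bigoplus_\nu L_\nu^{-N}\bigr)$ for $p\geq0$, and with the Koszul differential of $s_1^N,\ldots,s_m^N$. Thus $\bigoplus_p\Lambda_p=V_N$. The augmentation $\Lambda\to\CO_X$ is a quasi-isomorphism near $Z$, so $F\otimes\Lambda\cong F$. Since $\Lambda$ is connective, $R\otimes\Lambda\to F\otimes\Lambda$ is a correction. Hence so is the composite $R\otimes\Lambda\to R\to F$.

Using mapping cylinders, represent the tower of $R$ by a degreewise split filtration of a bounded complex of vector bundles. Filter $\Lambda$ by its brutal truncations. The tensor product filtration $A_q$ of $R\otimes\Lambda$ has layers
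$$A_q/A_{q-1}\cong\bigoplus_{j+p=q}C_j\otimes\Lambda_p[q],\qquad j\leq-1,\quad p\geq0.$$
Therefore $A_{-2}$ lies in $\mathcal T_S$ and has amplitude $\leq n-1$, and $A_{-1}\to R\otimes\Lambda$ is a correction. The morphisms $P\to C_{-1-p}$ give a morphism
$$P\otimes V_N[-1]\longrightarrow A_{-1}/A_{-2}$$
that is surjective on $\CH_{-1}$. Both sides have no homology below degree $-1$, so it is a correction. Pulling back $A_{-1}$ along it gives a triangle
$$A_{-2}\longrightarrow K_N\xrightarrow{\ \pi\ }P\otimes V_N[-1]$$
and a correction $K_N\to A_{-1}$. This $K_N$ has the required properties.

\emph{Step 2: a lift with the right stalks.} Put $T=Q_0\oplus T'$. Choose morphisms $0=T_0\to\cdots\to T_\ell=T$ with successive cones $E_\eta[i_\alpha]$, where $0\leq i_\alpha\leq n-1-c$. We construct complexes $H_\alpha$ supported in $Z$, of amplitude $\leq n-1$, with stalk $T_\alpha$ at $\eta$.

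Put $H_0=0$. By Lemma \ref{extend}(3c), the connecting morphism $E_\eta[i_\alpha]\to T_{\alpha-1}[1]$ extends, up to a unit, to
$$\delta:F^{i_\alpha}\otimes M_\alpha\longrightarrow H_{\alpha-1}[1],$$
where $M_\alpha$ is a line bundle and $\delta$ vanishes on $R^{i_\alpha}\otimes M_\alpha$. Let $H_\alpha$ be the fibre of $\delta$, and choose a lift $R^{i_\alpha}\otimes M_\alpha\to H_\alpha$.

Put $G_0=H_\ell$ and $K_{\alpha,N}=K^{i_\alpha}_N\otimes M_\alpha$. We obtain composites
$$\rho_{\alpha,N}:K_{\alpha,N}\to R^{i_\alpha}\otimes M_\alpha\to H_\alpha\to G_0.$$
They vanish at all points of $S$, since $R^{i_\alpha}\in\mathcal T_S$. For every choice of $N_1,\ldots,N_\ell$, the sum $\bigoplus_\alpha K_{\alpha,N_\alpha}\to G_0$ is a correction. This follows by induction along the triangles $H_{\alpha-1}\to H_\alpha\to F^{i_\alpha}\otimes M_\alpha$, using Step 1 and the five lemma.

\emph{Step 3: cancellation.} We construct $G_0\to G_1\to\cdots\to G_\ell$ in $\mathcal T_I$, all of amplitude $\leq n$, such that
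\begin{itemize}
\item[(i)] $(G_\alpha)_\eta\cong T$, and $G_\alpha$ is paired at all points of $S'$;
\item[(ii)] for all $N_{\alpha+1},\ldots,N_\ell$, the morphism $\bigoplus_{\beta>\alpha}K_{\beta,N_\beta}\to G_\alpha$ induced by the $\rho_{\beta,N_\beta}$ is a correction.
\end{itemize}
These hold for $\alpha=0$. Suppose that $G_{\alpha-1}$ is given. Index the $a$ summands of $Q_0$ by the sets $J$. For each $J$ consider
$$P_\eta[-1]=Q[-1]\oplus Q\longrightarrow Q\longrightarrow Q_0\oplus T'\cong(G_{\alpha-1})_\eta,$$
the projection followed by the inclusion of the $J$-th summand. Apply Lemma \ref{extend}(3) to this morphism and the section $s_J$. For large $N$, the sum over $J$ is a morphism
$$\lambda:P\otimes V_N\otimes M_\alpha[-1]\longrightarrow G_{\alpha-1}.$$
By (3a) and (3b), we may assume that $\lambda$ vanishes at the points of $S'$ and, as $T$ is connective, on homology in negative degrees. Write $\rho$ for the composite of $\rho_{\alpha,N}$ with $G_0\to G_{\alpha-1}$. Define $G_\alpha$ to be the cone of
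$$\rho+\lambda\pi:K_{\alpha,N}\longrightarrow G_{\alpha-1}.$$
It lies in $\mathcal T_I$ and has amplitude $\leq n$.

At $\eta$, the morphism $\rho+\lambda\pi$ has the form $Q_0[-1]\oplus Q_0\to Q_0\oplus T'$. It is zero on the first summand and maps the second isomorphically onto $Q_0$. Its cone is again $Q_0\oplus T'$. At $\xi\in S'$ the morphism is zero, so $(G_\alpha)_\xi\cong(G_{\alpha-1})_\xi\oplus(P_0)_\xi$. This proves (i).

Being a correction depends only on the maps induced on homology in negative degrees. So, in (ii) for $\alpha-1$ and $N_\alpha=N$, we may replace $\rho$ by $\rho+\lambda\pi$. By the octahedral axiom, the resulting correction has the same cone as $\bigoplus_{\beta>\alpha}K_{\beta,N_\beta}\to G_\alpha$. This proves (ii).

For $\alpha=\ell$, condition (ii) says that $G_\ell$ is connective. Take $B=G_\ell$.
\end{proof}

\begin{proposition}\label{remove}
Assume {\rm(H1)} and {\rm(H2)}. Then the $(I\cup\{\eta\})$-blocks cover $\mathcal T_{I\cup\{\eta\}}$.
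\end{proposition}
\begin{proof}
Let $G\in\mathcal T_{I\cup\{\eta\}}$ be connective. Choose an $I$-block $P_1$ and a morphism $P_1\to G$ surjective on $\CH_0$. After adding $P_0\oplus P_0^*[n]$ to $P_1$, we have
$$(P_1)_\eta\cong T\oplus T[1],\qquad T=Q_0\oplus Q_0^\vee\oplus T',\quad T'\in\CC_\eta.$$
Proposition \ref{key} applies to both $T$ and $T^\vee$. It gives complexes $B$ and $B'$ with $B_\eta\cong T$ and $B'_\eta\cong T^\vee$.

After twisting $B$, Lemma \ref{extend}(3) extends the projection $(P_1)_\eta\to T[1]$, up to a unit, to a morphism $P_1\to B[1]$ vanishing at the points of $S'$. Let $P_2$ be its fibre. Then $P_2$ has amplitude $[0,n]$, is paired along $S'$, and has stalk $T$ at $\eta$. The composite $P_2\to P_1\to G$ is surjective on $\CH_0$.

The complex $A=(B')^*[n-1]$ has amplitude $[-1,n-1]$ and stalk $T$ at $\eta$, and $A[1]$ is paired along $S'$. After twisting $A$, Lemma \ref{extend}(3) gives $A\to P_2$ that is invertible at $\eta$, vanishes along $S'$, and has zero composite with $P_2\to G$. Its cone is an $(I\cup\{\eta\})$-block through which $P_2\to G$ factors.
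\end{proof}

\begin{proposition}\label{descent}
The objects of $\mathcal T_S$ of amplitude $[0,c+1]$ cover $\mathcal T_S$.
\end{proposition}
\begin{proof}
Put $I_0=S\setminus S_1$. Let $G\in\mathcal T_{I_0}$ be connective, and choose $E'\to G$ surjective on $\CH_0$, with $E'\in\langle E\rangle$. By $(\ast)$ there is a section $t$ such that $X_t$ contains $S_0$ and misses $\Supp G$ and all $\cl\eta$, $\eta\in S_1$. For large $N$ our morphism factors through $E'\otimes\Kos(t^N)$. This complex has amplitude $[0,c+1]$, and its stalk at $\eta\in S_1$ is $E'_\eta\oplus E'_\eta[1]$. Hence (H2) holds for $I_0$ and every $n\geq c+1$.

If $G\in\mathcal T_S$, choose also, for each $\eta\in S_1$, a section $t_\eta$ with $\eta\in X_{t_\eta}\subseteq X\setminus\Supp G$. Tensoring further with Koszul complexes of powers of the $t_\eta$ shows that $\mathcal T_S$ is covered by its objects of amplitude $[0,c+1+|S_1|]$.

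Now suppose that (H1) holds for some $n\geq c+1$. Starting from $I_0$, apply Proposition \ref{remove} once for each point of $S_1$. We find that the $S$-blocks cover $\mathcal T_S$, and they have amplitude $[0,n]$. Descending induction on $n$ completes the proof.
\end{proof}

So far the support of a cover depends on the complex being covered. To continue the induction on $c$, we need a single closed set.

\begin{proposition}\label{closed}
Every closed $W\subseteq Y$ of grade at least $c+1$ is contained in a $(c+1)$-admissible closed set $Y'\subseteq Y$.
\end{proposition}
\begin{proof}
For $\eta\in S_1$, apply Lemma \ref{trim}(1) to $F(\eta)$, and then Lemma \ref{tower} with the covers of Proposition \ref{descent}. The resulting $R_{-2}$ has amplitude $\leq c-1$. So the cone $A(\eta)$ of $R_{-2}\to F(\eta)$ has amplitude $[-1,c]$. It is supported in $Y$, has stalk $E_\eta$ at $\eta$, and is acyclic at the other points of $S$.

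The complex $A(\eta)^*[c]$ has the same support and the same stalks on $S$, and it has amplitude $[0,c+1]$. Choose a morphism from $E$ to a twist $B(\eta)$ of it that is invertible at $\eta$. Let $A(0)$ be the fibre of $E\to\bigoplus_{\eta\in S_1}B(\eta)$. It has amplitude $[-1,c]$, is acyclic on $S_1$, and agrees with $E$ outside the supports of the $A(\eta)$.

Note that $W\cap S=\emptyset$. We may therefore choose sections $t_a$, for $a\in\{0\}\sqcup S_1$, such that
\begin{itemize}
\item $S_0\subseteq X_{t_0}$, $\eta\in X_{t_\eta}$, and each $X_{t_a}$ misses $W$;
\item on $X_{t_a}$ we have $A(a)\cong E$, and $A(b)=0$ for $b\neq a$;
\item the sets $Y\cap X_{t_a}$ are pairwise disjoint.
\end{itemize}
For $t_0$, apply $(\ast)$ to the complement of $W$, of the sets $\cl\eta$ and of the supports of the $A(\eta)$. For $t_\eta$, take a small neighbourhood of $\eta$ that misses the other irreducible components of $Y$.

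Put $Y'=Y\setminus\bigcup_aX_{t_a}$. It contains $W$ and misses $S$, so its grade is at least $c+1$. At each point of $Y$, at most one $t_a$ is nonzero. After trivializing the line bundles locally, $Y'$ is thus cut out in $Y$ by the single function $\sum_at_a$.

Let $F$ be a coherent sheaf supported in $Y'$. Choose a surjection $E'\to F$ with $E'\in\langle E\rangle$. By Lemma \ref{extend}(2) there is $A'(a)\in\langle A(a)\rangle$ isomorphic to $E'$ on $X_{t_a}$. After twisting, this isomorphism extends to a morphism $A'(a)\to E'$ whose composite with $E'\to F$ is zero. The cone of $\bigoplus_aA'(a)\to E'$ has amplitude $[0,c+1]$ and is supported in $Y'$. By Lemma \ref{acyclic} it lies in $\CM^{c+1}_{Y'}(X)$, and the surjection $E'\to F$ factors through it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $W$ of grade at least $k$, start from the $0$-admissible set $X$ and apply Proposition \ref{closed} for $c=0,\ldots,k-1$. This proves the first assertion. The second follows from Lemma \ref{criterion}, with $\Phi$ the union of all closed sets of grade at least $k$.
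\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Every obstructed point specializes to a singular point. So a finite set $\Sigma$ of obstructed points lies in an affine set $X_s$. Given an open $U\supseteq\Sigma$, prime avoidance gives a function $h$ on $X_s$ that is invertible on $\Sigma$ and vanishes on $X_s\setminus U$. For large $N$, the product $s^Nh$ extends to a section $t$ vanishing outside $X_s$. Then $\Sigma\subseteq X_t\subseteq U$. Thus $(\ast)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A regular noetherian scheme with affine diagonal is divisorial \cite[\S1]{BS}, and it has no obstructed points. So (1) implies (2) and (3), by Theorem \ref{main}.

Conversely, take $k=0$. Then (2) says that every coherent sheaf is a quotient of a vector bundle. Condition (3) implies the same: if a bounded complex of vector bundles represents a sheaf $F$, its cycles in degree zero form a vector bundle mapping onto $F$. A noetherian scheme with this property has affine diagonal \cite[Proposition 1.3]{To}.
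\end{proof}

Certain singular points may be in arbitrary position.

\begin{corollary}
Let $X$ be divisorial and Cohen--Macaulay. Suppose that its singular locus is a finite set of closed points $w$, each with $G_0(\CO_{X,w})\otimes\mathbb Q\cong\mathbb Q$. Then $X$ has no obstructed points, so $\zeta$ and $\iota$ are equivalences for all $k$. This applies to every simplicial toric variety with isolated singularities.
\end{corollary}
\begin{proof}
Closed points are clearly unobstructed. Let $x$ be any other point, and extend a given module of finite length at $x$ to a coherent sheaf $F$ supported in $\cl x$. The punctured spectrum $U_w$ of $\CO_{X,w}$ is regular, so $K_0(U_w)$ is a quotient of $G_0(\CO_{X,w})$. Hence, for some $m\geq1$ and all $w$, the class of $F^{\oplus m}|_{U_w}$ is a multiple of $[\CO]$. By \cite[5.2.2]{TT}, $F^{\oplus m}|_{U_w}$ then extends to a perfect complex on $X_w$. Spread these complexes out to neighbourhoods of the points $w$, and glue them to the restriction of $F^{\oplus m}$ to the regular locus. The result is perfect and supported in $\cl x$.

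A simplicial toric variety is Cohen--Macaulay, and it is divisorial because it is separated and $\mathbb Q$-factorial. Its local ring at a fixed point has a finite extension that is regular local. Push-forward along this extension is surjective on $G_0\otimes\mathbb Q$, which gives the remaining hypothesis.
\end{proof}

\section{Implications in $K$-theory and others}\label{secApp}

The deductions in this section are those of \cite[\S4]{M2}, with Theorem \ref{main} as the new input. For Cohen--Macaulay $X$, grade equals codimension, and the sequence
\begin{equation}\label{loc}
\Perf^{k+1}(X)\longrightarrow\Perf^k(X)\longrightarrow\coprod_{x\in X^{(k)}}\Perf^k(X_x)
\end{equation}
is exact up to direct factors \cite{B3}. It is exact if $X$ is regular \cite{BW}. Invariants of $\Perf^k(X)$ are computed from its model by bounded complexes of vector bundles.

\subsection{$K$-theory}

\begin{theorem}\label{Kthm}
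If $X$ satisfies $(\ast)$, then $\K(\CM^k(X))\simeq\K(\Perf^k(X))$ for all $k$. If $X$ is also Cohen--Macaulay, there is a homotopy fibration of nonconnective spectra
$$\K(\CM^{k+1}(X))\longrightarrow\K(\CM^k(X))\longrightarrow\coprod_{x\in X^{(k)}}\K(\CM^k(X_x)).$$
\end{theorem}
\begin{proof}
Consider the bounded complexes over $\M^0(X)$ whose homology has grade at least $k$. This category contains both the bounded complexes over $\CM^k(X)$ and our model of $\Perf^k(X)$. Both inclusions are derived equivalences, by Theorem \ref{main} for $0$ and $k$. The first assertion follows from derived invariance and agreement \cite[3.2.29, 3.2.30]{S1}. It applies to the affine schemes $X_x$ too. The second follows from the localization theorem \cite[3.2.27]{S1}, applied to \eqref{loc}.
\end{proof}

For regular $X$ with affine diagonal, $\M^k(X)$ consists of all coherent sheaves supported in codimension at least $k$. Thus every term of Quillen's coniveau tower is the $K$-theory of the exact category with duality $\CM^k(X)$.

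\subsection{Grothendieck--Witt theory}

\begin{theorem}\label{GWthm}
Suppose that $X$ satisfies $(\ast)$ and that $2$ is invertible on $X$. For all $k\geq0$ and $r\in\Z$ we have
$$\GW^{[r]}(dg\CM^k(X))\simeq\GW^{[r+k]}(\Perf^k(X)),$$
and likewise for the spectra ${\bf GW}$. If $X$ is Cohen--Macaulay, there is a homotopy fibration
\begin{multline*}
\GW^{[r-1]}(dg\CM^{k+1}(X))\longrightarrow\GW^{[r]}(dg\CM^k(X))\\
\longrightarrow\coprod_{x\in X^{(k)}}\GW^{[r]}(dg\CM^k(X_x)).
\end{multline*}
If $X$ is regular, the same holds for ${\bf GW}$.
\end{theorem}
\begin{proof}
Here $dg$ denotes the dg category of bounded complexes. Let $I^\bullet$ be a minimal injective resolution of $\CO_X$. For $E\in\CM^k(X)$ and $j<k$ we have ${\mathcal H}om(E,I^j)=0$. This gives a natural quasi-isomorphism ${\mathcal E}xt^k(E,\CO_X)\to{\mathcal H}om(E,I^\bullet)[k]$. As in \cite[\S4.2]{M2}, we obtain form functors from $dg\CM^k(X)$, and from the $k$-shifted vector bundle model, to the perfect complexes of grade at least $k$ with duality ${\mathcal H}om(-,I^\bullet)[k]$. Their construction does not use quasi-projectivity. They are derived equivalences by Theorem \ref{main}. Now apply invariance \cite[Theorems 6.5, 8.9]{S2}, and apply localization \cite[Theorems 6.6, 8.10]{S2} to \eqref{loc}.
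\end{proof}

\subsection{Derived Witt theory}

\begin{theorem}
Suppose that $X$ satisfies $(\ast)$ and that $2$ is invertible on $X$. Then $W^r(\CD^b(\CM^k(X)))\cong W^{r+k}(\Perf^k(X))$ for all $r$ and $k$. If $X$ is regular, there is an exact sequence
\begin{multline*}
0\to W^{-1}(\CD^b(\CM^{k+1}(X)))\to W(\CM^k(X))\to\bigoplus_{x\in X^{(k)}}W(\CM^k(X_x))\\
\to W(\CM^{k+1}(X))\to W^1(\CD^b(\CM^k(X)))\to0.
\end{multline*}
\end{theorem}
\begin{proof}
The isomorphisms come from the duality preserving equivalence just used. Apply the localization sequence of \cite{B1} to \eqref{loc}. The local groups vanish in degrees $k\pm1$ by \cite{BW}, and $W^0(\CD^b(\CM^k(X)))=W(\CM^k(X))$ by \cite{B2}.
\end{proof}

\appendix
\section{Examples}\label{secEx}

We work over $\C$. The first example shows that Theorem \ref{thmB} cannot be obtained from complete intersections of divisors. The other three prove Theorem \ref{thmC}.

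\begin{example}[A smooth variety with too few complete intersections]\label{exCI}
Let $q\geq4$ and $3\leq k\leq q$. For $1\leq i\leq k(q-1)+1$, put
$$v_i=(1,i,\ldots,i^{q-1}),\qquad u_i=(0,1,2i,\ldots,(q-1)i^{q-2}).$$
Each pair $v_i,u_i$ is part of a basis of $\Z^q$, and the planes spanned by different pairs meet only in $0$. Any $q$ of the $v_i$ are linearly independent. Hence, for a large integer $M$, no unit vector $w\in\R^q$ satisfies $q$ of the inequalities $|\langle w,v_i\rangle|\leq|u_i|/M$. The cones spanned by $v_i$ and $u_i-Mv_i$ define a smooth toric variety $X$, with orbits $B_i$ of codimension two.

Let $f$ be a Laurent polynomial with at least two terms, and let $d$ be the diameter of its set of exponents. Suppose that the closure of $\{f=0\}$ does not contain $B_i$. Then one exponent $a$ of $f$ minimizes both $v_i$ and $u_i-Mv_i$. So $0\leq\langle b-a,v_i\rangle\leq|u_i|d/M$ for every exponent $b$. A unit vector in the direction of a diameter therefore satisfies the $i$-th inequality.

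Thus an effective divisor meeting the torus contains all but at most $q-1$ of the $B_i$. Any $k$ such divisors contain a common $B_i$. No point of the torus lies on $k$ divisors that intersect in codimension $k$.
\end{example}

For the next two examples, note that $E\in\CM^1(X)$ is locally the cokernel of an injective square matrix. Its Fitting ideal defines an effective Cartier divisor $D$, with $\Supp D=\Supp E$ and $\det E\cong\CO_X(D)$. So every object in the image of $\CD^b(\CM^1(X))$ is supported in an effective Cartier divisor.

Let $H$ be Hironaka's smooth proper threefold \cite[Appendix B, 3.4.1]{H}. It contains disjoint irreducible curves $l$ and $m$ such that $l+m$ is numerically trivial.

\begin{example}[Two singular points]
We use the known device of adding embedded points to $H$; see Schr\"oer \cite{Sch}. Choose closed points $p\in l$ and $p'\in m$. Let $X$ be the square-zero thickening with structure sheaf $\CO_H\oplus\kappa(p)\oplus\kappa(p')$. It is finite over $H$, hence divisorial, and it is singular only at $p$ and $p'$.

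An effective Cartier divisor on $X$ misses $p$ and $p'$, so it contains neither $l$ nor $m$. Its degrees on these curves are nonnegative and have sum zero. Hence it misses both curves. For a closed point $x\in l\setminus\{p\}$, the sheaf $\kappa(x)\in\M^1(X)$ is therefore not in the essential image of $\zeta$ or of $\iota\zeta$.
\end{example}

\begin{example}[A local complete intersection]
There is a birational morphism from $H$ to a projective threefold that contracts $l$ and $m$. It is an isomorphism outside two curves of the target, and its fibres have dimension at most one. Pull back two general ample hypersurfaces through the images of $l$ and $m$. We obtain sections $s_1,s_2$ on $H$ whose common zero set is a curve containing $l\cup m$. Let $y_i$ be the section of $\CO(1)$ vanishing at $0$ on the $i$-th factor of $\PP^1\times\PP^1$, and put
$$X=\{s_1y_1=s_2y_2=0\}\subseteq H\times\PP^1\times\PP^1.$$
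This is a proper divisorial local complete intersection of dimension three. Its components include $H\times\{(0,0)\}$, $l\times\PP^1\times\PP^1$ and $m\times\PP^1\times\PP^1$.

An effective Cartier divisor $D$ contains no component of $X$. So for general $z\in\PP^1\times\PP^1$ it contains neither $l\times\{z\}$ nor $m\times\{z\}$. The degrees of $\CO_X(D)$ on these curves are independent of $z$, and their sum is zero at $z=(0,0)$. Both degrees are therefore zero. For a closed point $x\in l$, it follows that $D$ cannot contain $W=\{x\}\times\PP^1\times\PP^1$. But $W$ has grade one and is the support of a Koszul complex. So $\iota\zeta$ is not essentially surjective for $k=1$.

The conclusion of Theorem \ref{Kthm} also fails. The determinant of any object of $\CM^1(X)$ has degree zero on $l\times\{z\}$. Since $X$ is divisorial, some line bundle $L$ has positive degree on this curve. The class $[L]-[\CO_X]$ shows that
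$$K_0(\CM^1(X))\longrightarrow K_0(X)\longrightarrow\bigoplus_{x\in X^{(0)}}K_0(X_x)$$
is not exact.
\end{example}

\begin{example}[A normal variety]
Fix $k\geq3$. Put $q=2k+2$, and let $T=\mathbb G_m^q$ have coordinates $x_1,\ldots,x_q$. We first construct a toric variety with finitely many points $b_J$ of codimension $k+1$, such that the closure of any subvariety of $T$ of codimension $k$ contains one of them.

Let $J$ run over the $k$-element subsets of $\{1,\ldots,q\}$. Choose primitive vectors $u_J\in\Z^q$ with zero coordinates in $J$, such that $u_J$ and $u_{J'}$ are linearly independent modulo $\R^{J\cup J'}$ for $J\neq J'$. For each $J$, choose a basis $y,z_1,\ldots,z_{q-k-1}$ of the monomials in the $x_i$, $i\notin J$, with $\langle y,u_J\rangle=1$ and $\langle z_i,u_J\rangle=0$.

Let $Z\subseteq T$ be a subvariety of codimension $k$. For a list $\chi$ of $q-k$ monomials, put $d(\chi)=[\C(Z):\C(\chi)]$ if this is finite, and $d(\chi)=0$ otherwise. Put $d_J=d(y,z)$. The closure of $Z$ in $(\PP^1)^q$ has degree $(q-k)!\sum_Jd_J$ for $\CO(1,\ldots,1)$. By B\'ezout's theorem there is a constant $M$, independent of $Z$, such that
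$$d(x_j,z)\leq M\max_{J'}d_{J'}\qquad\text{for all $J$ and all $j\in J$}.$$
Let $\tau_J$ be the cone over a rational $k$-simplex in $u_J+\R^J$ whose interior contains all $u_J+v$ with $\sum_j|v_j|\leq2kM$. Different cones meet only in $0$. They define a simplicial toric variety $X_0$, which is divisorial. Let $b_J$ be the generic point of the orbit of $\tau_J$.

Given $Z$, choose $J$ with $d_J$ maximal, so that $d_J>0$. Then $\C(Z)$ is a function field in one variable over $\C(z)$. Summing over its places $v$, we have
$$\sum_{v(y)>0}\deg(v)\,v(y)=d_J,\qquad\sum_v\deg(v)\sum_{j\in J}|v(x_j)|\leq2kMd_J.$$
So some place satisfies $v(y)>0$ and $\sum_{j\in J}|v(x_j)|\leq2kMv(y)$. Its restriction to monomials lies in the interior of $\tau_J$. As it is trivial on $\C(z)$, its centre on $X_0$ is $b_J$. Thus $b_J\in\overline Z$.

We now lower the depth at the points $b_J$. Let $C$ be the spectrum of the section ring of an ample line bundle on an abelian variety of dimension $k$. It is normal, and its second local cohomology at the vertex is nonzero. The affine chart $U_J$ of $\tau_J$ is the product of $\mathbb G_m^{q-k-1}$ and a finite quotient of $\mathbb A^{k+1}$. Graded Noether normalization therefore gives a finite surjection $C_J=C\times\mathbb G_m^{q-k-1}\to U_J$, under which the vertex locus is the preimage of the closed orbit.

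Let $\pi:X\to X_0$ be the normalization in a finite Galois extension containing the function fields of all the $C_J$. Then $X$ is a normal divisorial variety. By the trace, $\CO_{C_J}$ is a direct summand of $\pi_*\CO_X|_{U_J}$. So some point above $b_J$ has depth two. By the Galois action, all of them do.

Let $x\in X$ be a smooth closed point above $T$, and suppose that $x\in\Supp E$ with $E\in\CM^k(X)$. A component of $\Supp E$ through $x$ has codimension $k$. Its image contains some $b_J$, so $\Supp E$ contains a point of depth $2<k$. This is impossible. Hence $\kappa(x)\in\M^k(X)$ is not in the essential image of $\zeta$ or of $\iota\zeta$.
\end{example}

\end{document}
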